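\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sO{\mathcal{O}}
\newcommand\sL{\mathcal{L}}
\newcommand\sV{\mathcal{V}}
\newcommand\SB{\mathrm{SB}}
\newcommand\sd{\operatorname{sd}}
\newcommand\Pui[1]{#1\{\!\{t\}\!\}}

\begin{document}

\title{The stable birational type of a twisted fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a rationally connected variety over $\mathbb{C}(t_1,\dots,t_m)$. Substituting for the $t_i$ very general rational functions of degree $d$ in $n$ variables gives a complex variety fibred over $\PP^n$. We prove that this variety is stably rational if and only if $V$ is, provided that $n>m$ and $d\geq n+3$, or that $n\geq 3m+12$ and $d\geq 7$. More generally, two such varieties are stably birational exactly when the varieties they come from are. In the first range we also determine the least dimension of a variety in the stable birational class. No assumption is made on the geometry, the cohomology or the zero-cycles of $V$.
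\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fibration over projective space whose generic fibre is rational has rational total space. The converse is false, but it is a guiding principle of birational geometry that it should become true once the fibration is sufficiently twisted over its base. Sarkisov \cite{Sar} proved a strong form of this for conic bundles, and Pukhlikov \cite{Puk} for several classes of Fano fibrations.

The corresponding problem for stable rationality became accessible with the specialisation method of Voisin \cite{Voi} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. It has since been studied one type of fibre at a time: for conics \cite{HKT,AO}, quadrics \cite{HPT,Sch}, Severi--Brauer surfaces \cite{KrT} and del Pezzo surfaces of low degree \cite{KO}. In each case one has to find a special fibration which carries an obstruction, and then to control its singularities.

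Here we treat all rationally connected fibres at once.

\begin{Theorem*}[Summary of the main results]
A very general, sufficiently twisted fibration over a projective space of large enough dimension remembers the stable birational type of the family of varieties from which its fibres are drawn.
\end{Theorem*}

The next two subsections explain what this means.

\subsection{Twisted fibrations}

Let $k$ be an uncountable algebraically closed field of characteristic $0$ and let $K=k(\PP^m)$, where $m\geq1$. Let $V$ be a smooth projective, geometrically rationally connected variety over $K$. We choose a morphism
\[
\pi\colon\sV\longrightarrow\PP^m
\]
from a smooth projective $k$-variety, with generic fibre $V$. Let $B\subset\PP^m$ be a dense open set over which $\pi$ is smooth. For a field $E\supset k$ and a point $b\in B(E)$ we write $V_b$ for the fibre over $b$.

A tuple $\varphi=(\varphi_0,\dots,\varphi_m)$ of forms of degree $d$ on $\PP^n$ defines a rational map $\PP^n\dashrightarrow\PP^m$. The \emph{twisted fibration} $X_\varphi(V)$ is the pullback of $\sV$ along this map. A smooth projective model is given in Section~\ref{subsec:models}. For instance, if $\pi$ is the universal quadric in $\PP^r$, then $X_\varphi(V)$ is birational to a hypersurface of bidegree $(d,2)$ in $\PP^n\times\PP^r$.

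\subsection{Main results}

Let $V'$ be a second variety of the same kind as $V$.

\begin{IntroTheorem}[Corollary~\ref{cor:large} and Theorem~\ref{thm:seven}]\label{thm:main1}
Suppose that
\[
n>m\ \text{ and }\ d\geq n+3,\qquad\text{or}\qquad n\geq 3m+12\ \text{ and }\ d\geq7 .
\]
For very general $\varphi$, the varieties $X_\varphi(V)$ and $X_\varphi(V')$ are stably birational over $k$ if and only if $V$ and $V'$ are stably birational over $K$. In particular, $X_\varphi(V)$ is stably rational if and only if $V$ is.
\end{IntroTheorem}

Define the \emph{stable dimension} $\sd Y$ of a variety $Y$ over a field $E$ to be the least dimension of an $E$-variety stably birational to $Y$. A variety of positive dimension with $\sd Y=\dim Y$ is not ruled. For $E\supset k$, we call $Y$ \emph{stably constant} if it is stably birational over $E$ to the base change of a $k$-variety. If $V$ is stably constant, then $X_\varphi(V)$ is stably birational to that $k$-variety for every dominant $\varphi$. In all other cases the stable dimension is as large as the fibration allows.

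\begin{IntroTheorem}[Corollary~\ref{cor:large}]\label{thm:main2}
Suppose that $n>m$ and $d\geq n+3$, and that $V$ is not stably constant. For very general $\varphi$ we have
\[
\sd X_\varphi(V)=n+\sd V .
\]
\end{IntroTheorem}

The third result applies to bases of any dimension $n\geq2$. It says that a single member of the family over a field of transcendence degree $n-1$ is enough to give an obstruction.

\begin{IntroTheorem}[Theorem~\ref{thm:large}]\label{thm:main3}
Let $n\geq2$, let $E$ be a function field of transcendence degree $n-1$ over $k$, and let $b\in B(E)$. The following hold for all sufficiently large $d$ and very general $\varphi$.
\begin{enumerate}
\item If $V_b$ and $V'_b$ are not stably birational over $E$, then $X_\varphi(V)$ and $X_\varphi(V')$ are not stably birational over $k$.
\item If $V_b$ is not stably constant, then $\sd X_\varphi(V)\geq n+\sd V_b$.
\end{enumerate}
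\end{IntroTheorem}

The bound on $d$ is explicit. Note that the hypothesis of (2) holds whenever $V_b$ has no $E$-point.

\subsection{Relation to earlier results}

The papers \cite{HKT,AO,HPT,Sch,KrT,KO} obstruct the decomposition of the diagonal. For the fibres they consider, they often have better numerical bounds than we do, and they also exclude retract rationality. Our theorems make no use of the reason for which $V$ is irrational. They also distinguish stably irrational fibrations from one another.

Our main tool is the specialisation of stable birational types, due to Nicaise and Shinder \cite{NS} and Kontsevich and Tschinkel \cite{KT}. The idea of ruling out cancellation in their formula by letting one stratum vary goes back to Shinder \cite{Shi} and Nicaise and Ottem \cite{NO}. Testing a property of a family on a very general subvariety of large degree is in the spirit of Graber, Harris, Mazur and Starr \cite{GHMS}.

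Degree bounds which are independent of the dimension were first obtained for hypersurfaces by Hotchkiss \cite{Hot}. They were extended to quartics by B\"ohning, von Bothmer, Pirutka and Zhang \cite{BGPZ}, and to complete intersections in products of projective spaces by Liang and Xu \cite{LX}. The second range in Theorem~\ref{thm:main1} is a bound of this kind for arbitrary fibres. Its proof does not use these results.

\subsection{The two degenerations}

We degenerate the base $\PP^n$ to the normal cone of a complete intersection $Z$ of general type. The twisted fibration then breaks into two components. One is rationally connected. The other one, and the intersection of the two, are fibred over $Z$. Since $Z$ is not uniruled and has no birational automorphisms, any relation between stable birational types over $k$ yields a relation over the field $k(Z)$.

When $Z$ is a hypersurface, this relation compares the restriction of $\sV$ to a line in $\PP^m$ with its fibre over one point of that line. Applying it to both ends of a line joins the fibre $V_b$ to a fibre defined over $k$. This proves Theorems~\ref{thm:main2} and~\ref{thm:main3}.

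To keep the degree bounded we take $Z$ to be an intersection of quadrics instead. The relation now concerns twisted fibrations of degree two over $k(Z)$. We isolate $V$ in these by a second degeneration, to the normal cone of an anisotropic quadric.

\subsection{Further questions and remarks}

Some bound on $d$ is necessary: for $d=1$ and $n\geq m$ the variety $X_\varphi(V)$ is stably birational to $\sV$, which is often rational. We do not claim that $7$ is optimal. We also do not know whether Theorem~\ref{thm:main2} holds in bounded degree.

Theorem~\ref{thm:main3} says nothing about families whose members become nontrivial only in transcendence degree exactly $n$. Conic bundles over surfaces are of this kind, so that case of \cite{HKT} is not recovered.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the facts on specialisation that we need. In Section~\ref{sec:degen} we construct smooth models of twisted fibrations and compute their limits. Section~\ref{sec:large} deals with large degrees and Section~\ref{sec:seven} with bounded degree. Examples are given in Section~\ref{sec:examples}.

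\subsection{Notation}

All fields have characteristic $0$, and varieties are integral. We write $\Pui{E}=\bigcup_a E((t^{1/a}))$. This field is algebraically closed if $E$ is.

Each argument involves finitely many families $\pi$, and we use one open set $B$ for all of them. We fix a countable algebraically closed field $k_0\subset k$ over which these are defined. A collection of polynomials is \emph{very general} if their coefficients are algebraically independent over $k_0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable birational types}

Let $\SB_E$ be the set of stable birational types of $E$-varieties, and $\ZZ[\SB_E]$ the free abelian group on it. A relation $\sum n_j[Y_j]=0$ in this group amounts to finitely many stable birational equivalences between the $Y_j$. Hence, if the $Y_j$ are geometrically integral, it persists over any extension of $E$. We need the following partial converse.

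\begin{Lemma}\label{lem:extension}
Let $E\subset E'$ be either a purely transcendental extension, or the extension $k_1(Z)\subset\Omega(Z)$ given by algebraically closed fields $k_1\subset\Omega$ and a $k_1$-variety $Z$. Two geometrically integral $E$-varieties which are stably birational over $E'$ are stably birational over $E$. Moreover, $\sd Y=\sd Y_{E'}$ for every geometrically integral $E$-variety $Y$.
\end{Lemma}

\begin{proof}
In both cases $E'$ is a filtered union of function fields of geometrically integral $E$-varieties $T$ with $T(E)$ dense. A geometrically integral variety over $E(T)$, together with a stable birational equivalence to $Y_{E(T)}$, spreads out over a dense open subset of $T$. Restrict it to a general $E$-point.
\end{proof}

\begin{Lemma}\label{lem:mrc}
Let $Z$ be a non-uniruled $k$-variety of positive dimension without nontrivial birational automorphisms. Let $X_1$ and $X_2$ be smooth projective varieties mapping onto $Z$ with rationally connected general fibres. Then neither is rationally connected. If they are stably birational over $k$, then their generic fibres are stably birational over $k(Z)$.
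\end{Lemma}

\begin{proof}
For any $a\geq0$, the map $X_i\times\PP^a\to Z$ is the maximal rationally connected fibration. A birational map $X_1\times\PP^a\dashrightarrow X_2\times\PP^{a'}$ therefore induces a birational automorphism of $Z$, see \cite[Section~IV.5]{Kol}. This has to be the identity.
\end{proof}

\begin{Example}\label{ex:rigid}
The hypotheses on $Z$ hold in the following two cases:
\begin{enumerate}
\item $Z\subset\PP^n$ is a very general hypersurface of degree $e\geq n+2$, where $n\geq2$;
\item $Z\subset\PP^n$ is a very general intersection of $c$ quadrics, where $2c\geq n+2$ and $n-c\geq3$.
\end{enumerate}
Indeed, the canonical bundle is a positive power of $\sO_Z(1)$. Thus $Z$ is not uniruled and its birational automorphisms are regular. The automorphism group is trivial by \cite{MM,Poo} in the first case and by \cite{CPZ} in the second.
\end{Example}

\subsection{Specialisation}

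The following is proved in \cite{KT} for birational types, see also \cite{NS}. It passes to stable types because the formula is compatible with taking the product with $\PP^1$.

\begin{Theorem}[\cite{KT}]\label{thm:KT}
For any field $E$ of characteristic $0$ there is a homomorphism $\rho\colon\ZZ[\SB_{E((s))}]\to\ZZ[\SB_E]$ with the following property. Let $Y$ be a smooth projective variety over $E((s))$. Take a regular projective model over $E[[s]]$ whose reduced special fibre is a simple normal crossing divisor $\bigcup_i D_i$. Then
\[
\rho[Y]=\sum_{I\neq\emptyset}(-1)^{|I|-1}\Bigl[\,\bigcap_{i\in I}D_i\Bigr],
\]
where each intersection stands for the sum of its connected components.
\end{Theorem}

We say that a geometrically integral variety $Y$ over $E((t))$ has \emph{limit} $\lambda\in\ZZ[\SB_E]$ if $\rho[Y_{E((t^{1/a}))}]=\lambda$ for every $a\geq1$.

\begin{Corollary}\label{cor:limits}\leavevmode
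\begin{enumerate}
\item Suppose that $Y$ has a regular projective model over $E[[t]]$. If the special fibre $Y_0$ is smooth, then $Y$ has limit $[Y_0]$. If it is the reduced union of two smooth varieties $Y_1$, $Y_2$ meeting transversally in a smooth variety $Y_{12}$, then $Y$ has limit $[Y_1]+[Y_2]-[Y_{12}]$.
\item If $Y_j$ has limit $\lambda_j$ and $\sum n_j[Y_j]=0$ over $\Pui{E}$, then $\sum n_j\lambda_j=0$.
\item Suppose that $Y$ has limit $\lambda$ and has stable dimension at most $y$ over $\Pui{E}$. Then each type occurring in $\lambda$ has stable dimension at most $y$. Each type occurring with a negative coefficient has stable dimension at most $y-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The smooth case is clear. In the other case, the base change $t=s^a$ has local equation $uv=s^a$ along $Y_{12}$. The usual resolution inserts between $Y_1$ and $Y_2$ a chain of $a-1$ projective line bundles over $Y_{12}$. Consecutive components meet in $a$ copies of $Y_{12}$, which are sections of these bundles. So the alternating sum does not change.

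(2) The relation holds over some $E((t^{1/a}))$, and we apply $\rho$ there.

(3) Over some $E((t^{1/a}))$ the variety $Y$ is stably birational to a smooth projective variety of dimension at most $y$. Compute $\lambda$ on a model of the latter. All strata have dimension at most $y$, and those with $|I|\geq2$ have dimension at most $y-1$.
\end{proof}

\subsection{Relations over very general complete intersections}

We next show that a relation over the function field of a very general complete intersection implies the same relation over all its degenerations.

Fix integers $n>c\geq0$, $e\geq1$ and $\delta_1,\dots,\delta_N\geq0$. Let $U\subset\Aff^N$ be a dense open set and let $\mathcal Y_j\to U$ be finitely many smooth projective morphisms with geometrically connected fibres, all defined over $k_0$.

\begin{Definition}
A \emph{datum} $(f,g,H)$ over an algebraically closed field $\Omega\supset k_0$ consists of:
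\begin{enumerate}
\item polynomials $f_1,\dots,f_c\in\Omega[x_1,\dots,x_n]$ of degree at most $e$;
\item an irreducible component $H$ of $\{f=0\}\subset\Aff^n$ at whose generic point the Jacobian of $f$ has rank $c$;
\item polynomials $g_1,\dots,g_N$ with $\deg g_i\leq\delta_i$ which map the generic point of $H$ into $U$.
\end{enumerate}
We write $Y_j(g)$ for the resulting fibre of $\mathcal Y_j$, a variety over $\Omega(H)$.
\end{Definition}

A very general pair $(f,g)$ is a datum, with $H=\{f=0\}$.

\begin{Proposition}\label{prop:transfer}
If a relation $\sum n_j[Y_j(g)]=0$ holds for one very general datum, then it holds for every datum. The same is true of an inequality $\sd Y_1(g)\leq y$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:extension} the statement holds when $\Omega$ is the algebraic closure of the field generated over $k_0$ by the coefficients. Hence it holds for all very general data.

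Let $(f^0,g^0,H)$ be any datum over $\Omega$. By the same lemma we may assume that $\Omega$ is uncountable. Choose $(f^1,g^1)$ over $\Omega$ whose coefficients are algebraically independent over the field generated by $k_0$ and the coefficients of $(f^0,g^0)$. Then
\[
f=f^0+tf^1,\qquad g=g^0+tg^1
\]
is a very general datum over $\Pui{\Omega}$. Let $Z=\{f=0\}$.

Put $E=\Omega(H)$ and $h=n-c$. We may assume that the Jacobian of $f^0$ with respect to $x_{h+1},\dots,x_n$ is invertible at the generic point of $H$. Then $x_1,\dots,x_h$ is a transcendence basis of $E$ over $\Omega$. By Hensel's lemma the generic point of $H$ lifts to a solution $z\in E[[t]]^n$ of $f=0$ with $z_i=x_i$ for $i\leq h$. Looking at lowest order terms in $t$, we see that $x_1,\dots,x_h\in\Pui{E}$ are algebraically independent over $\Pui{\Omega}$. Since $Z$ is integral of dimension $h$, the point $z$ defines an embedding
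\[
\Pui{\Omega}(Z)\hookrightarrow\Pui{E}.
\]
So our statement holds over $\Pui{E}$ for the fibres of $\mathcal Y_j$ at $g(z)$. Now $g(z)$ lies in $U(E[[t]])$ and reduces to $g^0$. These fibres thus have smooth models with special fibres $Y_j(g^0)$, and we conclude by Corollary~\ref{cor:limits}.
\end{proof}

\section{Twisted Fibrations and their Limits}\label{sec:degen}

\subsection{Smooth models}\label{subsec:models}

Let $E\supset k$ be a field, $T$ a smooth projective geometrically connected $E$-variety and $\sL$ a line bundle on $T$. Let $\mathcal Q=\sO^{m+1}/\sO(-1)$ be the tautological quotient bundle on $\PP^m$. A tuple $\psi\in H^0(T,\sL)^{m+1}$ induces a section of the rank $m$ bundle $\sL\boxtimes\pi^*\mathcal Q$ on $T\times\sV$. We denote its zero scheme by
\[
X_\psi(V)\subset T\times\sV .
\]
The fibre of $X_\psi(V)$ over a point $p\in T$ is $\pi^{-1}(\psi(p))$ if $\psi(p)\neq0$, and is the whole of $\sV$ if $\psi(p)=0$.

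\begin{Definition}
The tuple $\psi$ is \emph{transverse} if $X_\psi(V)$ is smooth of pure codimension $m$ and $\psi$ maps the generic point of $T$ into $B$.
\end{Definition}

\begin{Lemma}\label{lem:transverse}\leavevmode
\begin{enumerate}
\item If $\psi$ is transverse, then $X_\psi(V)$ is geometrically integral and birational to the pullback of $\sV$ along $\psi$. Its general fibres over $T$ are rationally connected. It is rationally connected if $T$ is.
\item Let $\Lambda\subset H^0(T,\sL)$ generate $\sL$. The transverse tuples form a dense open subset of $\Lambda^{m+1}$, over which the $X_\psi(V)$ form a smooth projective family.
\item Let $S\subset T$ be a smooth geometrically connected divisor on which $\psi$ restricts to a transverse tuple. Let $\Lambda\subset H^0(T,\sL)$ vanish on $S$ and generate $\sL$ on $T\setminus S$. Then $\psi+g$ is transverse for general $g\in\Lambda^{m+1}$.
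\end{enumerate}
\end{Lemma}

\begin{proof}
(1) All fibres of $\pi$ are nonempty and geometrically connected, since $\PP^m$ is normal. Thus the same holds for $X_\psi(V)\to T$. So $X_\psi(V)$ is smooth and geometrically connected, and its generic fibre over $T$ is a fibre of $\pi$ over $B$. Smooth fibres of $\pi$ are rationally connected by \cite[Theorem~IV.3.11]{Kol}. The last claim follows from \cite{GHS}.

(2) The space $\Lambda^{m+1}$ generates $\sL\boxtimes\pi^*\mathcal Q$, so the universal zero scheme is smooth of codimension $m$. It is projective over $\Lambda^{m+1}$, and we apply generic smoothness. The tuples which send some point of $T$ into $B$ also form a dense open set.

(3) Over $T\setminus S$ we argue as in (2). Along $S\times\sV$ the $m$ equations have independent differentials, because their restrictions to $S\times\sV$ do.
\end{proof}

It is convenient to work with a formal combination $\xi=\sum n_jV_j$ of varieties such as $V$. For $\psi$ transverse with respect to all of them, we put
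\[
\xi(\psi)=\sum n_j[X_\psi(V_j)]\in\ZZ[\SB_E].
\]
When $T$ is a point, $\psi$ is a vector representing some $b\in B(E)$, and we get $\xi(b)=\sum n_j[V_{j,b}]$.

By Lemma~\ref{lem:extension}, the vanishing of $\xi(\varphi)$ and the value of $\sd X_\varphi(V)$ are the same for all very general tuples $\varphi$ of degree $d$ on $\PP^n$, over all algebraically closed fields containing $k$.

\subsection{Degeneration to the normal cone}

Let $Z\subset\PP^n_E$ be a smooth complete intersection of positive dimension, defined by forms $f_1,\dots,f_c$ of degree $e$, where $c\geq1$. Let $q\geq1$ and $d\geq qe$. For each multi-index $\alpha\in\ZZ_{\geq0}^c$ with $|\alpha|\leq q$ choose an $(m+1)$-tuple $g_\alpha$ of forms of degree $d-e|\alpha|$, and set
\begin{equation}\label{eq:phit}
\varphi_t=\sum_{|\alpha|\leq q}g_\alpha\, f^\alpha\, t^{q-|\alpha|}.
\end{equation}

Let $\mathcal P$ be the blow-up of $\PP^n_{E[[t]]}$ along the ideal $I=(f_1,\dots,f_c,t)$. It is regular, and its special fibre is the reduced union of
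\[
P=\operatorname{Bl}_Z\PP^n\qquad\text{and}\qquad D=\PP(N_Z\oplus\sO_Z),
\]
which meet transversally in $S=\PP(N_Z)$. We regard $\varphi_t$ as a tuple of sections of $\sL=\sO(d)(-qD)$, and denote its restrictions to $P$, $D$ and $S$ by $\varphi_P$, $\varphi_D$ and $\varphi_S$. As $d\geq qe$, the expressions \eqref{eq:phit} generate $I^q(d)$ and hence $\sL$. By Lemma~\ref{lem:transverse}(2), all three restrictions are transverse for general $g_\alpha$.

Let $z$ be the generic point of $Z$, in an affine chart $x_0=1$. The fibre of $D$ over $z$ is $\PP^c_{E(Z)}$, with coordinates $u_1,\dots,u_c,w$ corresponding to $f_1,\dots,f_c,t$. The fibre of $S$ is the hyperplane $w=0$. On these, $\varphi_D$ and $\varphi_S$ become
\begin{equation}\label{eq:psi}
\psi=\sum_{|\alpha|\leq q}g_\alpha(z)\,u^\alpha w^{q-|\alpha|}
\qquad\text{and}\qquad \psi|_{w=0}.
\end{equation}

\begin{Proposition}\label{prop:limit}
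If $\varphi_P$, $\varphi_D$ and $\varphi_S$ are transverse, then $\varphi_t$ is transverse over $E((t))$ and $X_{\varphi_t}(V)$ has limit
\[
[X_{\varphi_P}(V)]+[X_{\varphi_D}(V)]-[X_{\varphi_S}(V)].
\]
\end{Proposition}

\begin{proof}
Let $\mathcal X\subset\mathcal P\times\sV$ be the zero scheme of the section of $\sL\boxtimes\pi^*\mathcal Q$ induced by $\varphi_t$. Take a point of its special fibre. By assumption, the $m$ local equations of $\mathcal X$ and the local equations of those among $P$ and $D$ which pass through the point form part of a regular system of parameters. Since $\mathcal X$ is projective over $E[[t]]$, it is therefore regular of pure codimension $m$ and flat. Its special fibre is the reduced union of $X_{\varphi_P}(V)$ and $X_{\varphi_D}(V)$, meeting transversally in $X_{\varphi_S}(V)$. The generic point of $\mathcal P$ is mapped into $B$ because that of $P$ is. Now apply Corollary~\ref{cor:limits}(1).
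\end{proof}

\begin{Corollary}\label{cor:separate}
Let $E=k$, let the collection $(f_i,g_\alpha)$ be very general, and let $Z$ be as in Example~\ref{ex:rigid}. If $\xi(\varphi)=0$ for very general $\varphi$ of degree $d$, then
\[
\xi(\varphi_P)=0\ \text{ in }\ZZ[\SB_k]
\qquad\text{and}\qquad
\xi(\psi)=\xi(\psi|_{w=0})\ \text{ in }\ZZ[\SB_{k(Z)}].
\]
\end{Corollary}

\begin{proof}
Owing to the term $g_0t^q$, the tuple $\varphi_t$ is very general over the algebraically closed field $\Pui{k}$. Hence $\xi(\varphi_t)=0$ over this field. Proposition~\ref{prop:limit} and Corollary~\ref{cor:limits}(2) give
\[
\xi(\varphi_P)+\xi(\varphi_D)-\xi(\varphi_S)=0 .
\]
The varieties in the first term are rationally connected. Those in the other two map onto $Z$ with rationally connected general fibres. Both claims now follow from Lemma~\ref{lem:mrc}.
\end{proof}

\section{Fibrations of Large Degree}\label{sec:large}

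Let $n\geq2$ and let $E$ be a function field of transcendence degree $n-1$ over $k$. Write $E=k(H)$ for an integral hypersurface $H\subset\Aff^n$. Let $b\in B(E)$ be represented by a tuple of polynomials of degree at most $\delta$ on $\Aff^n$, and put
\[
e=\max(\deg H,\,n+2).
\]
Throughout this section $d\geq e+\delta$.

We use the degeneration \eqref{eq:phit} with $c=q=1$. It reads
\begin{equation}\label{eq:line}
\varphi_t=f\ell+tg,\qquad \psi=u\,\ell(z)+w\,g(z),
\end{equation}
where $f$, $\ell$ and $g$ are very general of degrees $e$, $d-e$ and $d$. The restriction of $\psi$ to $w=0$ is the point $\ell(z)\in B(k(Z))$.

\begin{Lemma}\label{lem:ends}
If $\xi(\psi)=\xi(\ell(z))$ in $\ZZ[\SB_{k(Z)}]$, then $\xi(b)=\xi(b_0)$ in $\ZZ[\SB_E]$ for general $b_0\in B(k)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:transverse}(3), and since $k$-points are dense in $\Aff^{m+1}_E$, the tuple $ub+wb_0$ on $\PP^1_E$ is transverse for general $b_0\in k^{m+1}$. We apply Proposition~\ref{prop:transfer}, taking for $U$ the set of pairs $(\ell,g)\in\Aff^{2m+2}$ for which $u\ell+wg$ is transverse and $\ell$ represents a point of $B$. The equation of $H$ has degree at most $e$, and $b$ has degree at most $d-e$. So both $(\ell,g)=(b,b_0)$ and $(\ell,g)=(b_0,b)$ define data on $H$. They give
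\[
\xi(ub+wb_0)=\xi(b)\qquad\text{and}\qquad\xi(ub_0+wb)=\xi(b_0).
\]
The left hand sides agree, as one sees by exchanging $u$ and $w$.
\end{proof}

\begin{Theorem}\label{thm:large}
Let $\varphi$ be very general of degree $d\geq e+\delta$ on $\PP^n$.
\begin{enumerate}
\item If $X_\varphi(V)$ and $X_\varphi(V')$ are stably birational over $k$, then $V_b$ and $V'_b$ are stably birational over $E$.
\item If $V_b$ is not stably constant, then $\sd X_\varphi(V)\geq n+\sd V_b$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\xi=V-V'$, so that $\xi(\varphi)=0$. By Corollary~\ref{cor:separate} and Lemma~\ref{lem:ends} we have $\xi(b)=\xi(b_0)$ for general $b_0\in B(k)$.

Now apply Corollary~\ref{cor:separate} once more, with $f$ of degree $d$ in place of $e$. Then $\ell$ is a very general constant vector $b_0$, and $X_{\varphi_P}(V)=\PP^n\times V_{b_0}$. Hence $\xi(b_0)=\xi(\varphi_P)=0$, and so $\xi(b)=0$.

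(2) Let $y=\sd X_\varphi(V)$. Consider the degeneration \eqref{eq:line} and abbreviate its limit to $[X_P]+[X_D]-[X_S]$. By Lemma~\ref{lem:mrc} we have $[X_S]\neq[X_P]$. If $[X_S]=[X_D]$, then Lemma~\ref{lem:mrc} shows that Lemma~\ref{lem:ends} applies to $\xi=V$. This would make $V_b$ stably constant. Therefore $[X_S]$ has coefficient $-1$ in the limit.

By Corollary~\ref{cor:limits}(3) there is a $k$-variety $Y$ of dimension at most $y-1$ and a birational map $Y\times\PP^a\dashrightarrow X_S\times\PP^{a'}$. Since $Z$ is not uniruled, the composite map to $Z$ factors through a dominant map $Y\dashrightarrow Z$. The generic fibre of the latter has dimension at most $y-n$. It is stably birational over $k(Z)$ to the generic fibre $V_{\ell(z)}$ of $X_S\to Z$. Thus $\sd V_{\ell(z)}\leq y-n$. Proposition~\ref{prop:transfer}, with $U$ the cone over $B$ without its vertex, gives $\sd V_b\leq y-n$.
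\end{proof}

\begin{Corollary}\label{cor:large}
Theorem~\ref{thm:main2} holds, and Theorem~\ref{thm:main1} holds for $n>m$ and $d\geq n+3$.
\end{Corollary}

\begin{proof}
Take $H=\{x_n=0\}$ and $b=(1,x_1,\dots,x_m)$. Then $e+\delta=n+3$, the field $E$ is purely transcendental over $K$, and $V_b=V_E$. Theorem~\ref{thm:large} and Lemma~\ref{lem:extension} give the ``only if'' part of Theorem~\ref{thm:main1} and the inequality $\geq$ in Theorem~\ref{thm:main2}.

Conversely, $\varphi$ is dominant, so it embeds $K$ into $k(\PP^n)$. A stable birational equivalence over $K$ between $V$ and a variety $Y$ extends to $k(\PP^n)$. It makes $X_\varphi(V)$ stably birational to the pullback of $Y$, which has dimension $n+\dim Y$ over $k$. This proves the remaining assertions.
\end{proof}

\section{Fibrations of Bounded Degree}\label{sec:seven}

In this section $n\geq3m+12$ and $d\geq7$. We put
\[
c=\lceil n/2\rceil+1,\qquad h=n-c=\lfloor n/2\rfloor-1 .
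\]
A very general intersection of $c$ quadrics in $\PP^n$ is then as in Example~\ref{ex:rigid}(2).

\subsection{Reduction to degree two}

Let $\Omega\supset k$ be algebraically closed. By a \emph{quadratic tuple} over $\Omega$ we mean an $(m+1)$-tuple of quadratic forms in $c+1$ variables whose coefficients are polynomials of degree at most $3$ in $\Omega[x_1,\dots,x_h]$. We view it as a tuple of sections of $\sO(2)$ on $\PP^c$ over the field $\Omega(x_1,\dots,x_h)$.

\begin{Lemma}\label{lem:independent}
Suppose that $\xi(\varphi)=0$ for very general $\varphi$ of degree $d$ on $\PP^n$. Then $\xi(\psi)=\xi(\chi)$ for any two transverse quadratic tuples $\psi$ and $\chi$ over any $\Omega$.
\end{Lemma}

\begin{proof}
Apply Corollary~\ref{cor:separate} with $e=q=2$. In \eqref{eq:psi} each $g_\alpha$ has degree $d-2|\alpha|\geq3$. By Proposition~\ref{prop:transfer} we may specialise the $f_i$ to the coordinates $x_{h+1},\dots,x_n$, and the $g_\alpha$ to polynomials of degree at most $3$ in the other coordinates. We obtain
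\begin{equation}\label{eq:restrict}
\xi(\psi)=\xi(\psi|_{w=0})
\end{equation}
for every quadratic tuple $\psi$ such that $\psi$ and $\psi|_{w=0}$ are transverse. The notion of a quadratic tuple is symmetric in the $c+1$ variables. So \eqref{eq:restrict} holds with any of them in the role of $w$.

Suppose first that the pair $(\psi,\chi)$ is very general. We pass from $\psi$ to $\chi$ by replacing the coefficients of one quadratic monomial at a time. All intermediate tuples are very general, so they and their restrictions to the coordinate hyperplanes are transverse. As $c+1\geq3$, each quadratic monomial omits some variable, and it also contains one. Two consecutive tuples agree on the hyperplane where a variable contained in the altered monomial vanishes. By \eqref{eq:restrict} they have the same value of $\xi$. Hence $\xi(\psi)=\xi(\chi)$.

The case of an arbitrary transverse pair follows from Proposition~\ref{prop:transfer}, applied on $\Aff^h$ with no equations $f_i$.
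\end{proof}

\subsection{An anisotropic quadric}

Let $E=k(x_1,\dots,x_h)$. We identify $K$ with $k(x_1,\dots,x_m)$, and there remain $p=h-m$ further variables. The bound on $n$ gives $p\geq(m+9)/2$, whence $p(p-3)\geq2m+8$. Since $c\leq h+3$, it follows that
\[
\binom p2\geq p+m+4\geq c+1 .
\]
We can therefore choose distinct squarefree monomials $a_0,\dots,a_c$ of degree two in $x_{m+1},\dots,x_h$. Let $\Phi$ be the diagonal quadratic form with these coefficients, and let $Q\subset\PP^c_E$ be the quadric it defines.

For any field $L$, the form $\Phi$ is anisotropic over $L(x_{m+1},\dots,x_h)$. Indeed, evaluate it on a nonzero vector of polynomials. The lexicographically leading monomials of the nonzero summands have exponents which differ modulo $2$, so they cannot cancel.

Whether $\Phi$ is isotropic over $E(Y)$ depends only on the stable birational type of an $E$-variety $Y$. Let
\[
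\operatorname{pr}\colon\ZZ[\SB_E]\longrightarrow\ZZ[\SB_E]
\]
be the projection which sends $[Y]$ to $0$ if $\Phi$ is isotropic over $E(Y)$, and fixes $[Y]$ otherwise. By the above, it fixes the type of any geometrically integral variety which is defined over $K$.

\begin{Lemma}\label{lem:quadric}
Let $b\in K^{m+1}$ represent a point of $B(K)$. For a general tuple $g$ of quadratic forms with coefficients in $k$, the tuple $\Phi b+tg$ on $\PP^c$ is transverse over $E((t))$. The variety $X_{\Phi b+tg}(V)$ has a limit $\lambda$, and $\operatorname{pr}\lambda=[V_b]$ in $\ZZ[\SB_E]$.
\end{Lemma}

\begin{proof}
This is the degeneration \eqref{eq:phit} of $\PP^c_E$ to the normal cone of the hypersurface $Q$, with $q=1$. Its restrictions to $P=\PP^c$ and $S=Q$ are the constant tuple $b$, and are thus transverse. Its restriction to $D$ is $ub+wg$. By Lemma~\ref{lem:transverse}(3) this is transverse for $g$ in a dense open set, which contains $k$-points. Proposition~\ref{prop:limit} gives
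\[
\lambda=[\PP^c\times V_b]+[X_{ub+wg}(V)]-[Q\times V_b].
\]
The last two varieties map to $Q$, so $\operatorname{pr}$ annihilates them. The first one is defined over $K$.
\end{proof}

\subsection{The main theorem in bounded degree}

\begin{Theorem}\label{thm:seven}
Theorem~\ref{thm:main1} holds for $n\geq3m+12$ and $d\geq7$.
\end{Theorem}

\begin{proof}
The ``if'' part is proved as in Corollary~\ref{cor:large}. For the converse, let $\xi=V-V'$ and suppose that $\xi(\varphi)=0$. Let $b=(1,x_1,\dots,x_m)$ and let $b_0\in B(k)$. Choose $g$ so that Lemma~\ref{lem:quadric} applies to $b$ and $b_0$, and to both $V$ and $V'$. Put
\[
\psi=\Phi b+tg,\qquad\chi=\Phi b_0+tg .
\]
The coefficients of these have degree at most $3$ in $x_1,\dots,x_h$. So they are transverse quadratic tuples over $\Omega=\Pui{k}$. By Lemma~\ref{lem:independent} we have $\xi(\psi)=\xi(\chi)$ over $\Omega(x_1,\dots,x_h)$, and hence over the larger field $\Pui{E}$.

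We pass to limits by Corollary~\ref{cor:limits}(2) and apply $\operatorname{pr}$. Lemma~\ref{lem:quadric} yields $\xi(b)=\xi(b_0)$ over $E$. By Lemma~\ref{lem:extension} this descends to $K$, where it reads
\[
[V]-[V']=[(V_{b_0})_K]-[(V'_{b_0})_K].
\]
Suppose that $[V]\neq[V']$. Then $[V]=[(V_{b_0})_K]$ and $[V']=[(V'_{b_0})_K]$. Pulling back along $\varphi$, we find that $X_\varphi(V)$ is stably birational to $V_{b_0}$, and $X_\varphi(V')$ to $V'_{b_0}$. As $\xi(\varphi)=0$, we get $[V_{b_0}]=[V'_{b_0}]$ and therefore $[V]=[V']$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}[Zero loci]\label{ex:zero}
Let $\mathcal E$ be a globally generated vector bundle on a smooth projective $k$-variety $G$ whose general section has a rationally connected zero locus. Let $\PP^m=\PP H^0(G,\mathcal E)$. The universal zero locus $\sV\subset G\times\PP^m$ is a projective bundle over $G$, and $V$ is the generic zero locus.

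A tuple $\varphi$ is the same thing as a section of $\mathcal E\boxtimes\sO(d)$ on $G\times\PP^n$. For general $\varphi$, the zero locus of this section is smooth and has connected fibres over $\PP^n$, so it is birational to $X_\varphi(V)$. Thus, in either range of Theorem~\ref{thm:main1}, the zero locus of a very general section of $\mathcal E\boxtimes\sO(d)$ is stably rational exactly when $V$ is stably rational over $K$. If $-K_G-\det\mathcal E$ is ample and $n\geq d\operatorname{rk}\mathcal E$, then these zero loci are Fano varieties.
\end{Example}

\begin{Example}[Severi--Brauer bundles]\label{ex:SB}
Two Severi--Brauer varieties over $K$ are stably birational if and only if their classes generate the same subgroup of $\operatorname{Br}K$. By Theorem~\ref{thm:main1}, the same criterion decides when their twisted fibrations are stably birational over $k$.

A smooth projective variety $W$ is \emph{incompressible} if all its rational self-maps are dominant. In that case $\sd W=\dim W$. Indeed, let $Y$ be smooth, projective and stably birational to $W$. There are rational maps in both directions. By the Lang--Nishimura lemma, the image of $W\dashrightarrow Y$ also has a rational map to $W$. This gives a rational self-map of $W$ whose image has dimension at most $\dim Y$.

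Let $V$ be the Severi--Brauer variety of the symbol algebra $(t_1,t_2)$ of prime power degree $r>1$ over $k(t_1,t_2)$. This is a division algebra, so $V$ is incompressible \cite{Kar}. It has no rational point and hence is not stably constant. For $n\geq3$ and $d\geq n+3$, Theorem~\ref{thm:main2} shows that $X_\varphi(V)$ is not stably birational to any variety of dimension less than $n+r-1=\dim X_\varphi(V)$.
\end{Example}

\begin{Example}[Quadric bundles]
Let $n>r\geq2$ and take $G=\PP^r$ and $\mathcal E=\sO(2)$ in Example~\ref{ex:zero}. Over $E=k(x_1,\dots,x_{n-1})$, let $b$ be the diagonal form $\langle1,x_1,\dots,x_r\rangle$. It is anisotropic with first Witt index one \cite{Kne}, so the quadric $V_b$ is incompressible \cite{KM}. As in Example~\ref{ex:SB}, it is not stably constant and $\sd V_b=r-1$. Theorem~\ref{thm:large} applies with $\deg H=\delta=1$. We conclude that for $d\geq n+3$ a very general hypersurface of bidegree $(d,2)$ in $\PP^n\times\PP^r$ is not stably birational to any variety of smaller dimension. In particular, it is not ruled.
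\end{Example}

\begin{thebibliography}{99}

\bibitem{AO} H.~Ahmadinezhad and T.~Okada, \emph{Stable rationality of higher dimensional conic bundles}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018).

\bibitem{BGPZ} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem{CPZ} X.~Chen, X.~Pan and D.~Zhang, \emph{Automorphism and cohomology II: complete intersections}, arXiv:1511.07906.

\bibitem{CTP} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem{GHMS} T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{38} (2005).

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

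\bibitem{HKT} B.~Hassett, A.~Kresch and Yu.~Tschinkel, \emph{Stable rationality and conic bundles}, Math. Ann. \textbf{365} (2016).

\bibitem{HPT} B.~Hassett, A.~Pirutka and Yu.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018).

\bibitem{Hot} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem{Kar} N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. \textbf{677} (2013).

\bibitem{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. \textbf{153} (2003).

\bibitem{Kne} M.~Knebusch, \emph{Generic splitting of quadratic forms, I}, Proc. London Math. Soc. \textbf{33} (1976).

\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

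\bibitem{KT} M.~Kontsevich and Yu.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019).

\bibitem{KrT} A.~Kresch and Yu.~Tschinkel, \emph{Stable rationality of Brauer--Severi surface bundles}, Manuscripta Math. \textbf{161} (2020).

\bibitem{KO} I.~Krylov and T.~Okada, \emph{Stable rationality of del Pezzo fibrations of low degree over projective spaces}, Int. Math. Res. Not. (2020).

\bibitem{LX} J.~Liang and S.~Xu, \emph{Decompositions of the diagonal of complete intersections in products of projective spaces}, arXiv:2611.18966.

\bibitem{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964).

\bibitem{NO} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022).

\bibitem{NS} J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019).

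\bibitem{Poo} B.~Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. \textbf{11} (2005).

\bibitem{Puk} A.~Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. \textbf{190}, Amer. Math. Soc., 2013.

\bibitem{Sar} V.~G.~Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem{Sch} S.~Schreieder, \emph{On the rationality problem for quadric bundles}, Duke Math. J. \textbf{168} (2019).

\bibitem{Shi} E.~Shinder, \emph{Variation of stable birational types of hypersurfaces}, with an appendix by C.~Voisin, arXiv:1903.02111.

\bibitem{Voi} C.~Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. \textbf{201} (2015).

\end{thebibliography}

\end{document}
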